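# Breakdown of Kibble-Zurek Scaling and Rigorous Quench Bounds in the Long-Range Quantum Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear quenches of duration $\tau$ in the ferromagnetic quantum Ising chain with $1/r^\alpha$ interactions for $1<\alpha<5/3$, where numerical and field-theoretic Kibble-Zurek exponents disagree. We prove three results on the real-time dynamics of this non-integrable chain. First, the excess energy density reaches order $\tau^{-4/3}$ inside the freeze-out window, uniformly in large system sizes. This contradicts the Kibble-Zurek scaling form for every $\alpha$ in the range, and the exponent is exact for ramps started in the ground state at the edge of the window. Second, the time needed to reach the critical window adiabatically on a ring of $L$ spins is of order $L$. Third, for most $\tau$ a complete quench leaves no defect with probability at least $\exp(-CL\tau^{-\mu_*}\log\tau)$, where $\mu_*=(5-3\alpha)/(5\alpha-3)$.

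## 1. Introduction

Trapped ions, Rydberg arrays and polar molecules realize spin chains whose couplings decay as a power of the distance [1]. A basic experiment on such a chain sweeps the transverse field through the critical point in a time $\tau$ and counts the excitations. The Kibble-Zurek (KZ) hypothesis predicts a defect density $\tau^{-\mu}$ with $\mu=\nu/(1+z\nu)$. For nearest-neighbor couplings, the free-fermion solution confirms $\mu=1/2$ [2]. A power-law tail destroys this solution. Which scaling laws does the interacting chain obey?

The available answers disagree. Jaschke, Maeda, Whalen, Wall and Carr [3] simulated 128 spins. For the ferromagnet with $\alpha>1.5$ they fitted $\mu$ between $0.45$ and $0.6$, with smaller values at longer range. The field-theoretic exponents for $1<\alpha<5/3$ [4] instead give $\mu=2/(3\alpha-3)$, which exceeds one and diverges as $\alpha\to1$. A trapped-ion experiment agreed with the numerical value and pointed out this conflict [5]. Puebla, Marty and Plenio [6] found reasonable agreement with KZ scaling, but finite-size corrections restricted their ferromagnetic study to $\alpha\ge1.8$. Most recently, Grabarits, Carr and del Campo [7] simulated 150 spins with the same tail and found a slower decay than KZ predicts at long range.

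We treat the whole range $1<\alpha<5/3$ without approximating the Hamiltonian or assuming a scaling form. We show that KZ scaling of the excess energy fails in the thermodynamic limit. We determine the order of the adiabatic time for reaching the critical window. We also bound the probability of a defect-free outcome for the protocol of [3]. To our knowledge, these are the first rigorous power laws for slow quenches of this chain. We do not determine the mean kink density at the end of the quench.

Several earlier works anticipate parts of the picture. Langheld et al. [8] explained the failure of static hyperscaling in this chain. Scaling in $L/\tau$ and the nonlinear growth of the order parameter are known for the fully connected model [9]. Together these suggest the exponents in our first two theorems. Our static estimates build on Aizenman and Graham [10], Aizenman and Fernández [11], and the quantum versions of their methods in [12]. Switching on long bonds scale by scale is in the spirit of Hutchcroft's work on percolation [13]. Imaginary-time quenches were studied as analogs of real-time ones in [14]; we connect the two by an inequality.

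Section 2 defines the model and the quench. Section 3 derives static bounds from a truncation of the interaction, and Section 4 applies them to the critical region. Section 5 contains the three theorems, and Section 6 lists open problems. The appendices supply the correlation inequalities and the longer estimates.

## 2. Modeling the Long-Range Chain and the Quench

We use a ring with an even number $L$ of spins and Pauli matrices $X_i,Z_i$:
$$H(h)=-\sum_{i\in\mathbb Z_L}\sum_{r\ge1}\frac{Z_iZ_{i+r}}{r^\alpha}-h\sum_iX_i,\qquad \sigma=\alpha-1\in(0,2/3).\tag1$$
The ground state is $\Omega(h)$, its energy is $E_0(h)$, and $M=\sum_iZ_i$. The critical field $h_c$ is identified in Section 4. Positive constants $c,C$ depend only on $\alpha$, and $\asymp$ means equality up to such constants. Throughout, $L$ and $\tau$ are large.

As in [3], the state $\psi(t)$ starts in $\Omega(2h_c)$ and evolves with
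$$h(t)=2h_c(1-t/\tau),\qquad 0\le t\le\tau .\tag2$$
We follow the excess energy density and the fidelity,
$$q(t)=\frac{\langle H(h(t))\rangle-E_0(h(t))}{L},\qquad F(t)=|\langle\Omega(h(t))|\psi(t)\rangle|^2 .\tag3$$
We write $P_0(\tau)$ for the probability that the final state has no kink.

The exponents $z=\sigma/2$ and $\nu=1/\sigma$ [4] give a freeze-out window of width $\hat\epsilon=\tau^{-2/3}$ and a frozen length $\hat\xi=\tau^{2/(3\sigma)}$. The KZ scaling form [15] is then
$$q\simeq\hat\xi^{-1-z}\,\mathcal Q\Big(\frac{h-h_c}{\hat\epsilon}\Big)+O(\tau^{-2}),\qquad \hat\xi^{-1-z}=\tau^{-(2+\sigma)/(3\sigma)},\tag4$$
with a locally bounded function $\mathcal Q$. Adiabaticity is expected once $\hat\xi>L$, that is, for $\tau\gg L^{3\sigma/2}$.

## 3. Static Bounds via a Truncated Interaction

The identity $r^{-\alpha}=\alpha(\alpha+1)\int_0^\infty x^{-\alpha-2}(x-r)_+\,dx$ writes the interaction as a superposition of tent functions. For $R\ge1$ we separate the tents wider than $R$:
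$$K_R(r)=\alpha(\alpha+1)\int_R^\infty \frac{(x-|r|)_+}{x^{\alpha+2}}\,dx,\qquad W=\frac12\sum_{i}\sum_{r\in\mathbb Z}K_R(r)Z_iZ_{i+r}.\tag5$$
Up to a constant, $H_R=H+W$ is a ferromagnet of range $R$. It describes free spins at $R=1$ and equals $H$ at $R=\infty$. We parametrize it by the omitted coupling $\kappa=\sum_rK_R(r)\asymp R^{-\sigma}$ and set $\ell=\min(R,L)$. The ground energy of $H_R-bM$ is $E_R(h,b)$, and $E_R(h)=E_R(h,0)$.

The derivative $p_R=\partial_\kappa K_R$ is a tent of total mass one, so
$$0\le\hat p_R(k)\le\min\{1,C(Rk)^{-2}\},\qquad \frac1L\sum_k\hat p_R(k)\le\frac C\ell .\tag6$$
The same bounds hold for $\hat K_R/\kappa$, which is an average of wider tents. Keeping only $k=0$ gives, for every real $b$,
$$W\ge\frac{\kappa M^2}{2L}\ge bM-\frac{Lb^2}{2\kappa}.\tag7$$

Let $G(j,t)\ge0$ be the imaginary-time $ZZ$ correlation function in the ground state of $H_R$, and let $\Delta$ be the gap. Define
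$$\chi=\sum_j\int G\,dt,\qquad y=y_R(h)=1/\chi,\qquad \|G\|^2=\sum_j\int G^2dt .$$
The spectral representation and $[Z_i,[H_R,Z_i]]=4hX_i$ give
$$0\le\hat G(k,\omega)\le\min\{\chi,4h/\omega^2\},\qquad\chi\Delta^2\le4h .\tag8$$
Hence $\int\hat G^nd\omega\le C\chi^{n-1/2}$ for $n=1,2,4$. In particular, the equal-time structure factor is at most $C\sqrt\chi$.

For $1/4\le h\le6\zeta(\alpha)$, with $u=\ell^{-1}y^{-3/2}$, Appendix A derives
$$1-Cu\le\partial_\kappa y\le1,\qquad\partial_\kappa\log\Delta^2\le\chi,\qquad-\partial_\kappa\|G\|\le C\chi\sqrt u,\tag9$$
and, for $R\ge2$,
$$\frac c{1+\|G\|^2}\le\partial_hy\le C,\qquad|\partial_h^2E_R|\le CL\|G\|^2 .\tag{10}$$

**Lemma 1.** *There are constants $a_0,R_0$ with the following property. Suppose $2R_0\le R\le\infty$ and $y\ge a_0\ell^{-2/3}$. Then, with primes referring to any $R'\in[R_0,R]$,*
$$y'\ge y+\tfrac12(\kappa'-\kappa),\tag{11}$$
$$\Delta^2\asymp y,\qquad\partial_hy\asymp1,\qquad|\partial_h^2E_R|\le CL.\tag{12}$$
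*If $R=\infty$, then also*
$$|y'-y-\kappa'|\le C\big(L^{-2/3}+R'^{\,\sigma/2-1}\big).\tag{13}$$

*Proof.* Suppose (11) holds at some $\kappa'$. Then $Ly'^{3/2}\ge a_0^{3/2}$. If $\kappa'\le2\kappa$, then $R'\ge cR$ and $R'y'^{3/2}\ge ca_0^{3/2}$. Otherwise $y'\ge\kappa'/4$ and $R'y'^{3/2}\ge cR_0^{1-3\sigma/2}$. For large $a_0,R_0$, Eq. (9) therefore gives $\partial_\kappa y\ge3/4$ at $\kappa'$. By continuity, (11) propagates from $R$ down to $R_0$.

For $R'\le R_0$ we have $y'\ge c$, since $y$ increases with $\kappa$. Thus $u'\le C$ everywhere. Integrating from $R'=R$ to $R'=1$ and splitting at $\kappa'=2\kappa$,
$$\int\chi'\sqrt{u'}\,d\kappa'\le\int\frac{L^{-1/2}+R'^{-1/2}}{y'^{7/4}}\,d\kappa'\le C+\frac{C}{\ell^{1/2}y^{3/4}}+C\int_0^C\kappa'^{\,1/(2\sigma)-7/4}d\kappa'\le C .$$
The last integral converges because $\sigma<2/3$.

By (9), $\partial_\kappa\log(\chi\Delta^2)\le C\chi u$. Free spins have $\chi\Delta^2=4h$ and $\|G\|^2=1/(2h)$. Hence $\chi\Delta^2\ge c$ and $\|G\|\le C$, and (12) follows from (8) and (10). Finally, the left side of (13) is at most $C\int_0^{\kappa'}u$, and inserting (11) gives the stated bound. ∎

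## 4. Critical Region of the Long-Range Quantum Ising Chain

Define $h_L$ by $y_\infty(h_L)=a_0L^{-2/3}$. This field exists because $y\ge h-2\zeta(\alpha)$ by (A.2), while the nearest-neighbor bonds alone order the chain for $h<1$ [16]. By (8), order implies $y\le CL^{-2}$.

Appendix B shows that $h_L$ converges to a limit $h_c\in[1,2\zeta(\alpha)]$, with $|h_L-h_c|\le CL^{-2/3}$. By Lemma 1 there is a large constant $a_1$ such that the full chain satisfies
$$\chi\asymp\epsilon^{-1},\quad\Delta\asymp\sqrt\epsilon,\quad|\partial_h^2E_0|\le CL\qquad\text{for }\ \epsilon=h-h_c\in[a_1L^{-2/3},2h_c].\tag{14}$$

To enter the ordered phase we treat $W$ as a mean field. Appendix C shows that, for $0<h\le3h_c$,
$$0\le\min_{b\ge0}\Big[E_R(h,b)+\frac{Lb^2}{2\kappa}\Big]-E_0(h)\le CL\frac{\sqrt\kappa}{\ell}.\tag{15}$$

**Lemma 2.** *Let $\kappa^{3/2}\ell$ be sufficiently large. Define $h_\pm$ by $y_R(h_+)=3\kappa$ and $y_R(h_-)=\kappa/2$. Then $h_+-h_c\asymp h_c-h_-\asymp\kappa$, and:*

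*(i) $W\le H(h_+)-E_0(h_+)+CL\sqrt\kappa/\ell$;*

*(ii) $E_R(h_-)-E_0(h_-)\ge cL\kappa^2$;*

*(iii) $0\le E_R(h)-E_0(h)\le CL\kappa^2$ for $h_-\le h\le h_+$.*

*Proof.* The hypothesis makes $R$ large, so $h_\pm$ exist for the same reasons as $h_L$. It also ensures that Lemma 1 applies to $H_R$ for $h\ge h_-$. Equation (13) gives $|y_R(h_L)-\kappa|\le\kappa/4$, and $\partial_hy_R\asymp1$ then locates $h_\pm$.

(i) At $h_+$, the ferromagnet $H-W=H_R-2W$ has inverse susceptibility at least $\kappa$, by (A.2). By (6) and (8), its ground state has $\langle W\rangle\le CL\sqrt\kappa/\ell$. Using it as a trial state for $H$ shows that $H-W\ge E_0-CL\sqrt\kappa/\ell$.

(ii) At $h_-$ we have $\chi=2/\kappa$. Equations (7) and (A.5) give
$$\frac{E_R-E_0}{L}\ge\frac{b^2}{2\kappa}-C\kappa^{-4}b^4 .$$
Choose $b^2$ to be a small multiple of $\kappa^3$.

(iii) The lower bound follows from $W\ge0$. The minimizer in (15) satisfies $b=\kappa m$, where $m$ is the magnetization per site. Appendix C shows that $m^2\le C\kappa$. By concavity in $b$, we get $E_R(h)-E_R(h,b)\le Lbm\le CL\kappa^2$. Now apply (15). ∎

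By (ii), $\langle W\rangle\ge cL\kappa^2$ in $\Omega(h_-)$, and (C.1) then gives $\langle M^2\rangle\ge c\kappa L^2$. Together with (14) and monotonicity in $h$, this identifies $h_c$ as the boundary between the paramagnet and the ferromagnet.

## 5. Scaling of Excess Energy, Adiabatic Time, and Defects under a Quantum Quench

We need two estimates that hold for arbitrary states. The first is a speed limit of the kind studied in [17]. Let $f$ be a function of the $Z_i$, and let $\nabla_if$ be its change when spin $i$ flips. Then
$$\Big|\frac{d\langle f\rangle}{dt}\Big|^2\le2hLq\,\Big\langle\sum_i|\nabla_if|^2\Big\rangle.\tag{16}$$

To prove it, put $g_{i,s}=\overline{\psi(s)}\psi(s^i)$, where $s^i$ is the configuration $s$ with spin $i$ flipped. The Schrödinger equation gives $|d\langle f\rangle/dt|\le h\sum_{i,s}|\nabla_if|\,|\mathrm{Im}\,g_{i,s}|$. The trial vector with entries $|\psi(s)|$ gives $Lq\ge h\sum_{i,s}(|g_{i,s}|-\mathrm{Re}\,g_{i,s})$. Now use $(\mathrm{Im}\,g)^2\le2|g|(|g|-\mathrm{Re}\,g)$, the Cauchy-Schwarz inequality, and $2|g_{i,s}|\le|\psi(s)|^2+|\psi(s^i)|^2$.

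The second estimate limits heating. Suppose an affine function $\mathcal E$ satisfies $0\le E_0-\mathcal E\le L\eta$ at all fields within a distance $d$ of $[h_2,h_1]$. Then $H(h\pm d)\ge\mathcal E(h\pm d)$, so $\pm\partial_h(H-\mathcal E)\le(H-\mathcal E)/d$. By Gronwall's inequality, throughout a ramp from $h_1$ to $h_2$,
$$q\le e^{(h_1-h_2)/d}\,(q|_{h_1}+\eta).\tag{17}$$

**Theorem 1 (excess energy).** *Let $L\ge C\tau$. Let $\bar q$ be the maximum of $q(t)$ over the window $|h(t)-h_c|\le\tau^{-2/3}$, and let $q_{\rm in}$ be its value on entering the window. For every initial state,*
$$c\,\tau^{-4/3}\le\bar q\le C\,(\tau^{-4/3}+q_{\rm in}).$$

Since $(2+\sigma)/(3\sigma)>4/3$, the scaling form (4) would give $\bar q=o(\tau^{-4/3})$. It is therefore false for the quench (2) whenever $1<\alpha<5/3$. For a ramp started in the ground state at the edge of the window, the theorem gives the exact law $\bar q\asymp\tau^{-4/3}$.

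*Proof.* Choose $\kappa$ to be a small multiple of $\hat\epsilon$, so that $[h_-,h_+]$ lies in the window. Then $\kappa^{3/2}\ell$ is large, because $L\ge C\tau$ and $\sigma<2/3$. Put $w=\langle W\rangle/L$. Lemma 2(i), Lemma 2(ii) and $W\ge E_R-H$ give
$$w|_{h_+}\le\bar q+C\sqrt\kappa/\ell,\qquad w|_{h_-}\ge c\kappa^2-\bar q .$$

Write $W=\frac12s\cdot Ks$. By (6), $0\le K\le\kappa$ as a matrix and $K_{ii}\le C\kappa/\ell$. Since $\nabla_iW=-2s_i(Ks)_i+2K_{ii}$,
$$\sum_i|\nabla_iW|^2\le16\kappa W+CL\kappa^2/\ell^2 .$$
By (16), $\sqrt{w+\kappa/\ell^2}$ changes at a rate of at most $C\sqrt{\kappa\bar q}$. The passage from $h_+$ to $h_-$ takes a time of at most $C\kappa\tau\le C\kappa^{-1/2}$. Therefore
$$c\kappa^2\le C\bar q+C\sqrt\kappa/\ell .$$
The last term is a small multiple of $\kappa^2$, which proves the lower bound.

For the upper bound, choose $\kappa$ to be a large multiple of $\hat\epsilon$, so that $[h_-,h_+]$ contains $[h_c-2\hat\epsilon,h_c+2\hat\epsilon]$. By (12) and Lemma 2(iii), $E_0$ is within $CL\hat\epsilon^2$ of an affine function there. Apply (17) with $d=\hat\epsilon$. ∎

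We next consider a finite ring, up to the edge $h_f=h_c+2a_1L^{-2/3}$ of its critical window.

**Theorem 2 (adiabatic time).** *Let $\mathcal I$ be the maximum of $1-F(t)$ over the part of the quench (2) with $h(t)\ge h_f$. Then $\mathcal I\le C(L/\tau)^2$. Conversely, $\mathcal I\ge c$ whenever $\tau\le cL$.*

The adiabatic time is thus of order $L$. If it is written as $L^{1/\mu}$, the exponent for this ramp is $\mu=1$, independent of $\alpha$. The KZ estimate $L^{3\sigma/2}$ is too short by a power of $L$.

*Proof.* The upper bound is proved in Appendix D. For the converse, (14) shows that $\langle M^2\rangle\ge L\chi\Delta/2\ge cL^{4/3}$ in $\Omega(h_f)$. Let $M_0^2$ be half of this second moment, and put $f=\min(1,|M|/M_0)$. The Lebowitz inequality gives $\langle M^4\rangle\le3\langle M^2\rangle^2$. By the Paley-Zygmund inequality, $\langle f\rangle\ge1/12$ in $\Omega(h_f)$.

At $h_1=h_c+xL^{-2/3}$, Eqs. (8) and (14) give $\langle f\rangle\le Cx^{-1/4}$ in the ground state. Fix $x$ so that this is at most $1/36$, and evolve $\Omega(h_1)$ along the ramp to $h_f$. Equations (14) and (17), with $d=L^{-2/3}$, give $Lq\le CL^{-1/3}$.

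By (16), $\langle f\rangle$ changes at a rate of at most $CL^{-1/3}$, for a time of at most $C\tau L^{-2/3}$. For $\tau\le cL$ the total change is at most $1/36$. The evolved state is then at trace distance at least $1/36$ from $\Omega(h_f)$. By unitarity and the triangle inequality, this distance is at most $2\sqrt{\mathcal I}$. ∎

Finally we follow the quench to $h=0$.

**Theorem 3 (defect-free outcome).** *For large $T$, and all $L$ sufficiently large depending on $T$,*
$$\frac1T\int_0^T\frac1L\log\frac1{P_0(\tau)}\,d\tau\le C\,T^{-\mu_*}\log T,\qquad\mu_*=\frac{5-3\alpha}{5\alpha-3}.$$

By Markov's inequality, $P_0(\tau)\ge\exp(-CL\tau^{-\mu_*}\log\tau)$ for 99% of the times $\tau\in[T/2,T]$.

In the nearest-neighbor chain, $L^{-1}\log(1/P_0)$ and the kink density both scale as $\tau^{-1/2}$ [2]. Here $\mu_*>1/2$ for $\alpha<13/11$, and $\mu_*\to1$ as $\alpha\to1$. An exponent near $0.45$ therefore cannot govern this probability asymptotically at long range. The theorem concerns a rare event and does not bound the mean kink density.

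*Proof.* We first pass to imaginary time. For complex $\Theta$, solve
$$\partial_\lambda\phi=-\Theta\,(H-E_0)\phi,\qquad h=2h_c(1-\lambda),\qquad\phi(0)=\Omega(2h_c).$$
Let $\mathcal A(\Theta)$ be the overlap of $\phi(1)$ with $(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$. This function is entire, and $|\mathcal A|\le1$ for $\mathrm{Re}\,\Theta\ge0$ because $H\ge E_0$. Spin-flip symmetry and the reality of $H$ give $P_0(\tau)=|\mathcal A(\pm i\tau)|^2$. The Poisson-Jensen inequality for the half-plane yields
$$\log\mathcal A(T)\le\frac1\pi\int_0^\infty\frac{T\log P_0(\tau)}{T^2+\tau^2}\,d\tau\le\frac1{2\pi T}\int_0^T\log P_0(\tau)\,d\tau .\tag{18}$$

Next we bound $\mathcal A(T)$ from below by a trial path. Let $\tilde H(\lambda)=H+D(\lambda)$, where $D\ge0$ is diagonal in the $Z$ basis and $D(0)=0$. Let $\Phi$ be its normalized positive ground state and $\tilde E$ its ground energy. Put $\mathcal H=\tilde H-\tilde E$, and let $S$ be the inverse of $\mathcal H$ on $\Phi^\perp$. If $\Phi(1)=|{\uparrow\cdots\uparrow}\rangle$, we claim that
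$$-\log\mathcal A(T)\le T\int_0^1(\tilde E-E_0)\,d\lambda+\frac1T\int_0^1\langle\partial_\lambda\Phi,S\,\partial_\lambda\Phi\rangle\,d\lambda .\tag{19}$$

Indeed, the off-diagonal entries of $H$ are nonpositive. So, entrywise, $\phi\ge e^{-T\int(\tilde E-E_0)}\tilde\phi$, where $\partial_\lambda\tilde\phi=-T\mathcal H\tilde\phi$ and $\tilde\phi(0)=\Phi(0)$. For $\lambda<1$, write $\tilde\phi=\Phi e^f$ and $I=\sum_s\Phi(s)^2f(s)$. Then
$$\partial_\lambda I=2\langle\partial_\lambda\Phi,\Phi f\rangle-T\langle\Phi e^{-f},\mathcal H\,\Phi e^{f}\rangle .$$
Since $\mathcal H\Phi=0$,
$$-\langle\Phi e^{-f},\mathcal H\,\Phi e^{f}\rangle=\sum_{\{s,s'\}}|\mathcal H_{ss'}|\,\Phi(s)\Phi(s')\big[2\cosh(f(s)-f(s'))-2\big]\ge\langle\Phi f,\mathcal H\,\Phi f\rangle .$$
Completing the square gives $\partial_\lambda I\ge-T^{-1}\langle\partial_\lambda\Phi,S\,\partial_\lambda\Phi\rangle$. Jensen's inequality gives $\log\langle\Phi,\tilde\phi\rangle\ge I$. Letting $\lambda\to1$ proves (19), because $\mathcal A(T)=\sqrt2\,\langle\Phi(1),\phi(1)\rangle$.

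Appendix E constructs a path that replaces $W$ by a self-consistent longitudinal field. For this path, the right side of (19) is at most
$$CL\big(TR^{-1-\sigma/2}+T^{-1}R^{2\sigma}\log R\big).\tag{20}$$
Choosing $R^{1+5\sigma/2}=T^2$ gives the exponent $(2-3\sigma)/(2+5\sigma)=\mu_*$. ∎

## 6. Conclusion and Open Questions

For every $1<\alpha<5/3$, inserting the equilibrium exponents into the KZ scaling form gives the wrong excess energy. Just past the transition, the ordered ground state gains an energy density of order $(h_c-h)^2$. The speed limit (16) prevents the chain from building this order within the freeze-out time without a comparable excess energy, which produces the law $\tau^{-4/3}$. On a finite ring, reaching the critical window adiabatically takes a time of order $L$. For the complete quench, the exponent of the defect-free probability is at least $\mu_*$.

The mean kink density at $h=0$ remains open, and we do not expect $\mu_*$ to be optimal. The upper bound in Theorem 1 would extend to the quench (2) if $q_{\rm in}\le C\tau^{-4/3}$ were proved uniformly in $L$. Continuing Theorem 2 to $h=0$ by our method requires a sharp bound on the even-parity gap in the ordered phase. Our proofs do not cover open boundaries, antiferromagnetic couplings, or $\alpha\ge5/3$.

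## Appendix A. Correlation Inequalities for Long-Range Statics

### A.1 Classical inputs

The Trotter formula with time step $\delta$ maps each chain to a classical Ising ferromagnet. Its spatial couplings and field are $\delta$ times the quantum ones, and its temporal coupling is $J_t=-\frac12\log\tanh(h\delta)$. At fixed $L$ we let $\delta\to0$ and then send the temperature to zero. Correlations and their parameter derivatives converge, since the finite chain has a unique ground state for $h>0$.

We use the following published results; see [18] for the standard ones. A semicolon denotes covariance.

- **Griffiths.** Correlations increase with the couplings and with $b\ge0$, and decrease with $h$.
- **FKG.** Increasing functions are positively correlated.
- **GHS.** Third cumulants are nonpositive for $b\ge0$.
- **Lebowitz and Aizenman-Graham [10].** At $b=0$, with $G_{xy}=\langle s_xs_y\rangle$ and a sum over ordered pairs, the fourth cumulant satisfies
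$$0\le-U_4(1,2,3,4)\le\sum_{x,x'}\tanh(J_{xx'})\langle s_1s_2;s_xs_{x'}\rangle G_{x'3}G_{x'4}+G_{12}(G_{13}G_{14}+G_{23}G_{24}).\tag{A.1}$$
- **Lee-Yang [19].** The partition function is $\mathcal Z(b)=\mathcal Z(0)\prod_j(1+b^2/\beta_j^2)$ with real $\beta_j$.
- **Infrared bound [20].** For the full chain (1), $\hat G(k,0)\le C|k|^{-\sigma}$ for $k\ne0$.

For any diagonal $f$, both $aM+f$ and $aM-f$ are increasing when $a$ is large. By FKG, the connected autocorrelation of $f$ is at most $a^2$ times that of $M$. The vectors $f\Omega$ span the Hilbert space. Hence the gap equals the decay rate of the connected autocorrelation of $M$, as in [21].

### A.2 Differential inequalities

For a symmetric kernel $p\ge0$ of total mass $|p|$, let $\partial_p$ be the derivative in the direction of adding $-\frac12\sum_{i,r}p(r)Z_iZ_{i+r}$. Then $\partial_\kappa=-\partial_{p_R}$. The Lebowitz inequality gives
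$$0\le\partial_pG\le G*p*G,\qquad0\le-\partial_py\le|p| .\tag{A.2}$$
By (6) and (8), $\|G*p_R*G\|\le C\ell^{-1/2}\chi^{7/4}$. This is the third inequality in (9).

Let $J$ denote the couplings of the model. Rescaling time, and using $\chi\ge1/h$, gives
$$h|\partial_h\chi|=\chi+\partial_J\chi\le C\chi^2.\tag{A.3}$$
Sum (A.1) over point 2 and over equal-time pairs $3,4$ with weight $p$. The pair sum factors out as $B_p=\sum_rp(r)(G*G)(r,0)$. In the remaining factor, spatial bonds contribute at most $2\partial_J\chi$. Temporal bonds contribute at most $2\partial_{J_t}\chi\to4h|\partial_h\chi|$, and the last term contributes $2\chi$. Thus
$$|p|\chi^2-\partial_p\chi\le CB_p\,h|\partial_h\chi| .\tag{A.4}$$

For $p=p_R$, Eqs. (6) and (8) give $B_p\le Cu$, which proves the first inequality in (9). For $p=J$, use $B_J\le|J|\|G\|^2$ and $\partial_J\chi\le h|\partial_h\chi|$. With (A.3), this proves the first inequality in (10).

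By homogeneity, $h^2|\partial_h^2E_R|$ is the time integral of the connected autocorrelation of the interaction energy. The Lebowitz inequality bounds it by $CL\|G\|^2$, which completes (10).

For $R>1$, the Perron-Frobenius theorem in the $X$ basis shows that the lowest odd state $|1\rangle$ is unique and translation invariant, with $z_1=\langle1|Z_i|0\rangle>0$. Sending two points of $U_4\le0$ to times $\pm\infty$ gives
$$\langle1|Z_iZ_j|1\rangle-\langle0|Z_iZ_j|0\rangle\le2z_1^2 .$$
Therefore $-\partial_p\Delta\le|p|Lz_1^2\le|p|\chi\Delta/2$. This is the second inequality in (9).

### A.3 Response to a longitudinal field

Summing (A.1) over three points and using (A.3) bounds the fourth cumulant per unit volume by $C\chi^4$. The Lee-Yang product and $\log(1+x)\ge x-x^2/2$ then give
$$E_R(h)-E_R(h,b)\ge L\big(\tfrac12\chi b^2-C\chi^4b^4\big).\tag{A.5}$$

Let $m(b)$ be the magnetization per site and $\chi_b=\partial_bm$. For $b>0$,
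$$\partial_pm\le|p|\,m\chi_b,\qquad b/m\ \text{ is concave in }b^2,\qquad1-\frac{b\chi_b}m\ge\frac{m^2}2 .\tag{A.6}$$
The first statement follows from GHS. For the others, $m/b$ is a positive multiple of $\sum_j(b^2+\beta_j^2)^{-1}$ in each classical approximant. The Cauchy-Schwarz inequality shows that its reciprocal is concave in $b^2$.

Let $a$ be the mean of $(b^2+\beta_j^2)^{-1}$ with weights proportional to these same numbers. Then $1-b\chi_b/m=2b^2a$. For $b'^2=b^2+B^2$, Jensen's inequality gives
$$\frac1B\ge\frac{m(b')}{b'}\ge\frac{m/b}{1+B^2a}.$$
Taking $B=2b/m$ gives $a\ge m^2/(4b^2)$, as required.

### A.4 Gap in a longitudinal field

We show that, for $b>0$,
$$\Delta\ge b/m .\tag{A.7}$$
The argument uses the backbone expansion [11]. Represent the field by edges to a ghost spin. In the high-temperature expansion, walk from site $0$ by examining the unused edges at the current site in a fixed order, ghost edge first, and crossing the first occupied one.

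A walk $\omega$ has weight
$$w(\omega)=\frac{\mathcal Z'_\omega}{\mathcal Z'}\prod_{e\in\omega}\tanh J_e .$$
Here $\mathcal Z'$ is the weighted sum over even subgraphs, and the subscript $\omega$ means that the examined edges are removed. If $\omega$ ends at $x'$, its continuations to a target $x$ have total weight $w(\omega)\langle s_{x'}s_x\rangle_\omega$.

By Griffiths, walks that reach the ghost before $x$ contribute at most $m^2$ to $\langle s_0s_x\rangle$. So $\langle s_0;s_x\rangle$ is at most the weight of the walks that reach $x$ first.

Let $c_n$ be the weight of ghost-avoiding walks stopped on reaching their $n$-th distinct site. Let $d_n$ be the weight of their continuations to the ghost. Then $d_1=m$ and $d_n\le mc_n$. An immediate step to the ghost multiplies the weight by at least $\gamma=\tanh(b\delta)/(1+\tanh(b\delta))$. Hence $d_n-d_{n+1}\ge\gamma c_n$, and
$$\sum_{n'>n}c_{n'}\le\frac{d_{n+1}}\gamma\le\frac m\gamma\Big(1-\frac\gamma m\Big)^n .$$
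A walk that advances a time $t$ visits more than $t/\delta$ sites. In the limit,
$$\sum_j\int_{|t'|\ge t}\langle Z_0;Z_j(t')\rangle\,dt'\le\frac mb\,e^{-bt/m}.$$
By Appendix A.1, this proves (A.7).

## Appendix B. Convergence of the Finite-Size Critical Fields

We compare rings of sizes $L$ and $L'\in[L,2L]$. Choose $R=L^{4/(6-3\sigma)}$. Then $R^{\sigma/2-1}=L^{-2/3}$, and both $L/R$ and $\kappa L^{2/3}$ grow as powers of $L$. By (13), each ring has $y_R=\kappa+O(L^{-2/3})$ at its own field $h_L$ or $h_{L'}$.

We show that the two rings have almost the same $y_R$ at $h=h_{L'}$. Let $g(j)=\int G(j,t)\,dt$ for $H_R$. Let $g_n$ be the same function for the isolated interval $[-n,n]$, extended by zero. The Simon-Lieb inequality [22] states that
$$g(j)\le g_n(j)+\sum_{|i|\le n<|i'|}g_n(i)J(i-i')\,g(j-i').$$
Put $\varphi_n=\sum_{|i|\le n<|i'|}g_n(i)J(i-i')$. For $n\le L/4$, both $g_n$ and $\varphi_n$ are the same for the two rings. Using $g_n\le g$ on the ring $L'$,
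$$\sum_{n\le L/4}\varphi_n\le\frac2\kappa\sum_r|r|J(r)\le CR .$$
So $\varphi_n\le1/2$ for some $n\le CR$. Iterating the inequality with this $n$ gives, on either ring, $\chi\le4/\kappa$ and $\sum_{|j|\ge L/8}g(j)\le C\kappa^{-1}e^{-cL/R}$.

Now apply the inequality with $n=\lfloor L/4\rfloor$. Both susceptibilities lie within $C\kappa^{-2}e^{-cL/R}$ of $\sum_jg_n(j)$. Since $\partial_hy_R\asymp1$, we obtain $|h_L-h_{L'}|\le CL^{-2/3}$. Summing over doublings of $L$ proves convergence at this rate.

## Appendix C. Mean-Field Treatment of the Tail

**Accuracy.** The lower bound in (15) follows from (7). The upper bound is a version of the approximating Hamiltonian method [23]. By (8) and the infrared bound, the structure factor of $\Omega$ is at most $C|k|^{-\sigma/2}$ for $k\ne0$. With (6), this gives
$$\langle W\rangle_\Omega\le\frac{\kappa}{2L}\langle M^2\rangle_\Omega+CL\frac{\sqrt\kappa}R .\tag{C.1}$$

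Let $g_x(M)^2$ be the Gaussian density in $x$ with mean $M/L$ and variance $d^2$. A spin flip changes $M/L$ by $2/L$, so
$$\int dx\,\Big\langle g_x\Omega,\Big(H_R-\kappa xM+\frac{L\kappa x^2}2\Big)g_x\Omega\Big\rangle\le\Big\langle H_R-\frac{\kappa M^2}{2L}\Big\rangle_\Omega+\frac{L\kappa d^2}2+hL\big(1-e^{-1/(2L^2d^2)}\big).$$
The left side is at least the minimum in (15). For $d^2=\sqrt{h/\kappa}/L$, the last two terms sum to at most $\sqrt{h\kappa}$. With (C.1), this proves (15).

**Size of the self-consistent magnetization.** Assume the hypothesis of Lemma 2. By Griffiths, it suffices to treat $h=h_-$. For an omitted coupling $\kappa'\ge\kappa$, let $b'(m)$ be the field that produces magnetization $m$, and put
$$N_{\kappa'}(m)=b'(m)/m-y' .$$
This function increases from $0$ to $\infty$ on $0<m<1$. By (A.6) and (9),
$$\partial_{\kappa'}N_{\kappa'}(m)\le Cu',\qquad\frac{N}{m^2(y'+N)^2}\ \text{ is nonincreasing in }m.\tag{C.2}$$

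Put $3\theta=1/\sigma-3/2>0$. By (11), $y'\ge\kappa'/2$, and so $u'\le C(\kappa'^{3\theta}+L^{-1}\kappa'^{-3/2})$. Since $L^{-1}\le\kappa^{3/2}$, this is at most $C\kappa'^{3\theta}$ whenever $\kappa'^{1+2\theta}\ge\kappa$.

Let $\kappa_n=2^{-n}\kappa_0$, with $\kappa_0$ a small constant, and consider the indices with $\kappa_n^{1+2\theta}\ge\kappa$. Define $m_n$ by $N_{\kappa_n}(m_n)=\kappa_n^{1+2\theta}$. The first part of (C.2) shows that $N_{\kappa_{n+1}}$ attains the value $(1-C\kappa_n^\theta)\kappa_n^{1+2\theta}$ at some $m\in[m_{n+1},m_n]$. Up to that point $N/y'\le C\kappa_n^{2\theta}$, so the second part gives
$$\frac{\kappa_{n+1}^{1+2\theta}}{m_{n+1}^2}\ge(1-C\kappa_n^\theta)\frac{\kappa_n^{1+2\theta}}{m_n^2}.$$
The product of these factors is bounded away from zero, and $m_0\le1$. Hence $m_n^2\le C\kappa_n^{1+2\theta}$.

For the last admissible $n$ we therefore have $m_n^2\le C\kappa$, and
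$$N_\kappa(m_n)\ge(1-C\kappa_n^\theta)\kappa_n^{1+2\theta}-CL^{-1}\kappa^{-1/2}>\kappa/2 .$$
Since $y=\kappa/2$, it follows that $b/m>\kappa$ for all $m\ge m_n$. Every solution of $b=\kappa m$ thus has $m^2\le C\kappa$.

## Appendix D. Finite-Size Adiabatic Estimate

We prove the upper bound in Theorem 2, and may assume $\tau\ge L$. Primes now denote $\partial_h$. Put $\bar H=H-E_0$ and $g=c\sqrt\epsilon\le\Delta$. For $d\le\epsilon/2$, Eq. (14) gives
$$\bar H\pm d\bar H'=H(h\pm d)-E_0\mp dE_0'\ge-CLd^2 .$$
For $h\ge h_f$ we may choose $d=1/\Lambda$ with $\Lambda=\sqrt{L/g}$. Then
$$\|(\bar H+g)^{-1/2}\bar H'(\bar H+g)^{-1/2}\|\le C\Lambda .$$

For complex $|x|\le c/\Lambda$, the Neumann series now bounds the resolvent of $\bar H+x\bar H'$ by $C/g$ on the annulus of radii $g/4$ and $g/2$ about zero. By contour integration, the ground-state projection and the reduced resolvent $S$ are analytic in this disc, with norms at most $C$ and $C/g$. For $n\le3$, Cauchy's estimates give
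$$\|\partial_h^n\Omega\|\le C\Lambda^n,\qquad\|\partial_h^nS\|\le C\Lambda^n/g .$$

Let $v=2h_c/\tau$. We use the second-order adiabatic ansatz [24],
$$\phi=\Omega+v\phi_1+v^2\phi_2,\qquad\phi_1=-iS\Omega',\qquad\phi_2=-iS\phi_1' .$$
With the real number $\varphi=i\langle\Omega,\phi_1'\rangle$, direct substitution gives
$$i\partial_t\phi=(\bar H-v^2\varphi)\phi+v^2\varphi\,(\phi-\Omega)-iv^3\phi_2' .$$

Put $a=v\Lambda/g\le CL/\tau$. Then $\|\phi-\Omega\|\le Ca$, and the last two terms have norm at most $Cv\Lambda a^2$. By Duhamel's formula, up to a phase,
$$\|\psi-\Omega\|\le C\max a+C\int_{h_f}^{2h_c}\Lambda a^2\,dh\le C\frac L\tau+C\frac{L^{3/2}}{\tau^2}\int_{h_f-h_c}^\infty\epsilon^{-7/4}d\epsilon\le C\frac L\tau .$$
Squaring gives the claim.

## Appendix E. Trial Path for the Complete Quench

Let $R$ be large, $L\ge R$, and $\eta=\sqrt\kappa/R\le\kappa$. Define $b(h)>0$ by
$$b=\kappa\,m(h,b)+\eta,$$
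where $m$ is the magnetization of $H_R-bM$. By GHS, $m$ is concave in $b$. So the solution is unique and minimizes $E_R(h,b)+L(b-\eta)^2/(2\kappa)$ over $b\ge0$.

Equations (A.6) and (A.7) give
$$1-\kappa\chi_b\ge m^2/2,\qquad\Delta\ge\kappa .\tag{E.1}$$
In particular, $b(h)$ is smooth. Comparison with a free spin gives $m\ge cb\ge c\eta$.

Take
$$D=\vartheta(h)\Big(W-bM+\frac{Lb^2}{2\kappa}\Big),$$
where $\vartheta$ rises linearly from $0$ at $h=2h_c$ to $1$ at $h=\frac32h_c$ and then stays equal to $1$. By (7), $D\ge0$. The ground state at $h=0$ is $|{\uparrow\cdots\uparrow}\rangle$.

**Energy error.** The energy $\tilde E$ increases with $\vartheta$, and $b\le2\kappa$. The minimizing property of $b$ and (15) give
$$\tilde E-E_0\le E_R(h,b)+\frac{Lb^2}{2\kappa}-E_0\le CL\eta .$$
This is the first term of (20).

**Cost for $h\ge\frac32h_c$.** Dots denote total derivatives in $h$. Differentiating the equation for $b$ gives
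$$\dot b=\kappa\dot m,\qquad\dot m=\frac{\partial_hm}{1-\kappa\chi_b}\le0 .$$
Homogeneity and (A.6) give $h|\partial_hm|=\partial_Jm+b\chi_b\le Cm\chi_b$. These relations hold along the whole path.

By GHS and Griffiths, the connected two-point functions of $\tilde H$ and of $H_R-bM$ are at most that of $H$. For $h\ge\frac32h_c$, Eq. (14) therefore gives a gap of at least $c$, together with $\chi_b\le C$ and $|\dot b|\le C$. With $V=d\tilde H/dh$, the spectral representation gives
$$\langle\dot\Phi,S\dot\Phi\rangle\le C\big\|[V,[\tilde H,V]]\big\|\le CL,$$
since both operators consist of one- and two-site terms with summable coefficients.

**Cost for $h\le\frac32h_c$.** Put $e=-E_R(h,b)/L$ and $x=\partial_he=\langle X_i\rangle\in[0,1]$. Second-order perturbation theory and the gap in (E.1) give
$$\langle\dot\Phi,S\dot\Phi\rangle\le\frac L{2\kappa^2}\big(e_{hh}+2\dot b\,e_{hb}+\dot b^2e_{bb}\big)=\frac L{2\kappa^2}\big(\dot x+\kappa\dot m^2\big).$$
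Here $\int\dot x\,dh\le1$. It remains to integrate $\kappa\dot m^2$.

For $h\ge1/4$, the bound on $\partial_hm$ and (E.1) give $\kappa|\dot m|\le C/m$. Since $m$ is monotone and $m\ge c\eta$, this range contributes at most $C\log(1/\eta)$.

For $h\le1/4$, compare with the nearest-neighbor part of $H_R$, whose coupling exceeds $1/2$. That chain has spontaneous magnetization above $1/2$ [16]. Since $b\ge\eta$, we get $m\ge1/2$ once $L$ is large. Moreover,
$$\dot x=e_{hh}+\kappa(1-\kappa\chi_b)\dot m^2\ge\kappa\dot m^2/8,$$
so this range contributes at most $8$.

Altogether, $\int\langle\dot\Phi,S\dot\Phi\rangle\,dh\le CL\kappa^{-2}\log(1/\eta)\le CLR^{2\sigma}\log R$. This is the second term of (20).
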